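\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bz}{\mathbf z}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dt}{\operatorname{DT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pic}{\operatorname{Pic}}
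\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Im}{\operatorname{Im}}

\title[DT theory and superexponential growth]{Donaldson-Thomas theory of the Schoen threefold and a superexponential growth property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the curve counting Donaldson-Thomas invariants of a compact, simply connected Calabi-Yau threefold, the Schoen manifold, grow faster than any exponential in the degree. This is a qualitative form of the growth predicted by black hole entropy. As an application, the topological string partition function of this threefold diverges at arbitrarily weak coupling, for every K\"ahler class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Exponential growth} Much of the analytic side of Donaldson-Thomas theory rests on one hypothesis. If $\Omega(\alpha)$ is a BPS spectrum and $\mathsf m(\alpha)$ is the modulus of the central charge, one assumes that
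\begin{equation}\label{expBound}
\sum_{\alpha} |\Omega(\alpha)| \exp(-\lambda\, \mathsf m(\alpha)) < \infty \quad \text{for some } \lambda > 0.
\end{equation}
Under this condition Barbieri and Stoppa \cite{bs} prove the convergence of the CV-structure which deforms Joyce's generating function. It also enters the constructions of Gaiotto, Moore and Neitzke \cite{gmn} and of Bridgeland \cite{bridRH}, and Kontsevich and Soibelman \cite{ks} expect it to characterise analytic stability data. It is the behaviour expected of a quantum field theory.

\subsection{Compact threefolds} For a compact Calabi-Yau threefold $X$ gravity should make \eqref{expBound} fail. The basic test case is the five-dimensional spectrum of Katz, Klemm and Vafa \cite{kkv}. It is defined from the Gopakumar-Vafa invariants $n_{g,\beta}$ by
\begin{equation}\label{kkvIndex}
\Omega(\beta, l) = \sum_{g \geq 0} \binom{2g+2}{g+1+l} n_{g,\beta}, \qquad \beta \in H_2(X,\Z),\ l \in \Z.
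\end{equation}
Here $l$ records the spin, and the mass is $J\cdot\beta$ for a K\"ahler class $J$. The entropy of black holes predicts that $\log|\Omega(\beta,0)|$ is of order $(\deg\beta)^{3/2}$. For the same reason the topological string partition function is expected to diverge, see e.g. \cite{dm}.

There is strong numerical evidence for this prediction \cite{hkmt, akp}. For the reduced theory of $K3\times E$, growth of this type follows from the Igusa cusp form formula \cite{opIgusa}. But we know of no projective Calabi-Yau threefold with $H^1(\cO_X)=0$ for which the growth had been proved to be faster than exponential. The invariants are signed counts and all genera contribute, so large moduli spaces do not by themselves give a lower bound.

\subsection{The Schoen threefold and superexponential growth} Let $X = R_1\times_{\PP^1}R_2$ be the fibre product of two general rational elliptic surfaces \cite{schoen}. It is a simply connected Calabi-Yau threefold, fibred in abelian surfaces over $\PP^1$. We write $F$ for the class of a fibre and $\deg\beta$ for the degree with respect to the ample class fixed in section \ref{partitionSec}. Let $\dt(\beta,l)$ be the Donaldson-Thomas invariant counting curves $Y\subset X$ with $[Y]=\beta$ and $\chi(\cO_Y)=l$.

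\begin{theorem}\label{mainThm} There are constants $c, C>0$ such that, for every sufficiently large perfect square $k$,
\begin{align}
\limsup_{F\cdot\beta = k,\ \deg\beta\to\infty}\ \frac{1}{\deg\beta}\log \max_{|l|\leq c\sqrt{k}\deg\beta}|\dt(\beta,l)| &\geq 3\log k - C,\label{mainDT}\\
\limsup_{F\cdot\beta \leq k,\ \deg\beta\to\infty}\ \frac{1}{\deg\beta}\log \max_{l}|\Omega(\beta,l)| &\geq 3\log k - C.\label{mainBPS}
\end{align}
In particular no bound $|\Omega(\beta,l)|\leq A^{\deg\beta}$ holds on $X$, and the exponential growth condition fails everywhere on the K\"ahler cone:
\begin{equation*}
\sum_{\beta,l}|\Omega(\beta,l)|\exp(-\lambda J\cdot\beta) = \infty \quad\text{for all K\"ahler classes } J \text{ and all } \lambda>0.
\end{equation*}
\end{theorem}

The theorem falls short of the full black hole prediction, which suggests a rate of order $\sqrt k$ in place of $\log k$ (see Remark \ref{dvvRmk}). Note also that the mass here does not involve $l$. We make no claim about \eqref{expBound} for the four-dimensional spectrum at a fixed Bridgeland stability condition.

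\subsection{Wall-crossing and modularity} Our starting point is a theorem of Oberdieck and Pixton \cite{op}. It says that the generating series $Z_k$ of curves with $F\cdot\beta=k$ is modular to all orders in the string coupling. They identify $Z_1$ in terms of the Igusa cusp form, and leave open the relation with Siegel forms for $k>1$.

The series $Z_k$ has an explicit pole, coming from $k$-fold covers of a section. We show that if its coefficients grew slowly, a modular transformation would carry this pole into a region where no such pole can exist. The difficulty is that modularity is only known for a formal expansion, which has many other poles nearby. We remove these by wall-crossing: after multiplication by finitely many binomials, $Z_k$ satisfies a Castelnuovo bound of slope $O(\sqrt k)$ (Proposition \ref{supportProp}). The maximum principle then provides the analytic continuation that we need.

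Destabilising ideal sheaves by two-dimensional sheaves is an idea of Denef and Moore \cite{dm}, developed by Toda \cite{toda} and by Feyzbakhsh and Thomas \cite{ft}. Our pairs, and the use of periodicity under a line bundle, are modelled on \cite{bridHall, bcr}. We do not use the Bayer-Macr\`i-Toda inequality.

\subsection{Application to the topological string} The same method applies when the string coupling is confined to a small real interval. For every K\"ahler class, the partition function of $X$ diverges on a set of arbitrarily small couplings of positive measure (Corollary \ref{stringCor}).

\subsection{Plan of the paper} Section \ref{partitionSec} collects the input from Gromov-Witten theory. Pairs and their wall-crossing are introduced in section \ref{pairsSec}, and their Chern characters are estimated in section \ref{estimatesSec}. Section \ref{differenceSec} derives the Castelnuovo bound from a difference equation. Theorem \ref{mainThm} is proved in section \ref{growthSec}, and section \ref{stringSec} contains the application.

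\section{The partition function}\label{partitionSec}

In this section we set up the generating series and record a transformation law and a pole. We write $e(x)=\exp(2\pi i x)$.

\subsection{Geometry} We assume that each $R_i\to\PP^1$ has twelve nodal fibres, and that these lie over disjoint sets for $i=1,2$. Then each fibre of $X\to\PP^1$ is a product of two integral curves of genus one, at least one of which is smooth. The Euler characteristic of $X$ is zero.

Fix sections $B_i\subset R_i$ and put $W_i=B_i+\frac12F$, so that $W_i^2=0$ and
\begin{equation*}
H^2(R_i,\Z)=\langle B_i,F\rangle\oplus E_8(-1).
\end{equation*}
We suppress pullbacks to $X$. A curve class $\beta$ is determined by $F\cdot\beta$, by $n_i=W_i\cdot\beta$, and by the components $\mu_i\in E_8$ of its images in the $R_i$. Let
\begin{equation*}
H=W_1+W_2=B_1+B_2+F, \qquad H^3=0,\quad H^2F=2.
\end{equation*}
The class $H+3F$ is ample, and we set $\deg\beta=(H+3F)\cdot\beta$.

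Let $\phi_1,\phi_2$ be the classes of the two factors of a fibre, so that $W_i\cdot\phi_j=\delta_{ij}$. For an effective divisor $D$ we have $FD=\xi_1\phi_1+\xi_2\phi_2$ with integers $\xi_i\geq0$, hence
\begin{equation}\label{fibreHodge}
HFD=\xi_1+\xi_2,\qquad FD^2=2\xi_1\xi_2\leq\tfrac12(HFD)^2.
\end{equation}

\subsection{Modularity} Put $Z_\beta(y)=\sum_l\dt(\beta,l)(-y)^l$. Since the Euler characteristic vanishes, this is also the stable pairs series \cite{bridHall}. By the MNOP correspondence \cite{pardon},
\begin{equation}\label{gv}
\begin{gathered}
\sum_\beta Z_\beta(y)Q^\beta=\exp\sum_{\beta>0}\sum_{r\geq1}\frac1r f_\beta(y^r)Q^{r\beta},\\
f_\beta(y)=\sum_{g}n_{g,\beta}(2-y-y^{-1})^{g-1}=\frac{\sum_l\Omega(\beta,l)(-y)^l}{(2-y-y^{-1})^2}.
\end{gathered}
\end{equation}
The sum over $g$ is finite \cite{diw}. Substituting $y=e^{iu}$ and expanding in $u$ gives the Gromov-Witten partition function. We set $y=e(z)$, $q_i=e(\tau_i)$ and, with the normalisation of \cite{op},
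\begin{equation*}
Z_k=(q_1q_2)^{-1/2}\sum_{F\cdot\beta=k}Z_\beta(y)\,q_1^{n_1}q_2^{n_2}e(\bz_1\cdot\mu_1+\bz_2\cdot\mu_2).
\end{equation*}

\begin{theorem}[{\cite[section 0.2, Theorem 1 and Corollary 1]{op}}]\label{opThm} We have $Z_0=\eta(\tau_1)^{-12}\eta(\tau_2)^{-12}$. For $k\geq1$ expand $Z_k$ as a Laurent series in $z$. Its coefficients are holomorphic for $\tau_1,\tau_2\in\HH$, and satisfy the elliptic transformation law of $E_8$-Jacobi forms of index $k$ in $\bz_1$ and in $\bz_2$.

The part of $Z_k$ corresponding to a fixed class $\alpha\in H_2(R_1,\Z)$ satisfies, up to a sign character, the modular transformation law of a Jacobi form in $(\tau_2;z,\bz_2)$. The weight is $-6$, the index in $z$ is $\frac12(\alpha^2-k)$, and the $E_8$-index is $k$. The same holds with $R_1$ and $R_2$ exchanged.
\end{theorem}

As $Z_0$ does not depend on $y$, \eqref{gv} shows that for $F\cdot\beta=k$ the product of $Z_\beta$ with
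\begin{equation*}
b_k(y)=\prod_{r=1}^k(2-y^r-y^{-r})^{2k}
\end{equation*}
is a Laurent polynomial, invariant under $y\mapsto y^{-1}$.

From now on $k=m^2$ with $m$ a positive integer. Choose representatives $\mu=(\mu_1,\mu_2)$ for $(E_8/kE_8)^2$, including $0$. Let $\Phi^\mu(\tau_1,\tau_2,z)$ be the coefficient of $e(\bz_1\cdot\mu_1+\bz_2\cdot\mu_2)$ in $Z_k$, divided by $q_1^{|\mu_1|^2/2k}q_2^{|\mu_2|^2/2k}$. The elliptic law gives $Z_k=\sum_\mu\Theta_{\mu_1}\Theta_{\mu_2}\Phi^\mu$, where the $\Theta_{\mu_i}$ are the $E_8$ theta functions of index $k$. We restrict the vector $\Phi=(\Phi^\mu)$ to $\tau_1=\tau_2$ and write
\begin{equation*}
\varphi(\tau_+,\tau_-)=\Phi(\tau,\tau,z),\qquad\tau_\pm=\tau\pm mz,\qquad q=e(\tau).
\end{equation*}

\begin{lem}\label{modularLem} For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ there is a unitary matrix $\rho(\gamma)$ such that
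\begin{equation}\label{modular}
\varphi(\gamma\tau_+,\gamma\tau_-)=(c\tau_++d)^{-10}(c\tau_-+d)^{-10}\rho(\gamma)\varphi(\tau_+,\tau_-).
\end{equation}
This is an identity of formal Laurent series in $\tau_+-\tau_-$, with coefficients holomorphic in $\tau_-\in\HH$.
\end{lem}
\begin{proof} If $\alpha=kW_1+n_1F+\mu_1$ then $\frac12(\alpha^2-k)=kh$, where $h=n_1-\frac12-|\mu_1|^2/2k$ is the corresponding exponent of $q_1$ in $\Phi$. The theta functions are linearly independent, and transform with weight $4$ by unitary matrices. So Theorem \ref{opThm} gives
\begin{equation*}
\Phi\Big(\tau_1-\frac{ckz^2}{c\tau_2+d},\gamma\tau_2,\frac{z}{c\tau_2+d}\Big)=(c\tau_2+d)^{-10}\rho_2(\gamma)\Phi(\tau_1,\tau_2,z)
\end{equation*}
with $\rho_2(\gamma)$ unitary, and symmetrically for $\tau_1$. These are the laws of weight $-10$ for the two standard copies of $\SL_2$ in $\operatorname{Sp}_4$, acting on $M=\left(\begin{smallmatrix}\tau_1&mz\\mz&\tau_2\end{smallmatrix}\right)$. Their composite is $M\mapsto(aM+b)(cM+d)^{-1}$, with factor $\det(cM+d)^{-10}$. When $\tau_1=\tau_2$ the matrix $M$ has eigenvalues $\tau_\pm$ and constant eigenvectors, which gives \eqref{modular}.
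\end{proof}

\begin{lem}\label{poleLem} The coefficient of the lowest power of $q$ in $\varphi^0$ has a pole at $y=e(1/k)$.
\end{lem}
\begin{proof} Let $\sigma=B_1\times_{\PP^1}B_2$. A curve of degree $k$ over $\PP^1$ has $B_i\cdot\beta\geq-k$, with equality for both $i$ only if it is supported on $\sigma$. So the coefficient in question is $Z_{k\sigma}(y)$. The curve $\sigma$ is alone in its class and has normal bundle $\cO(-1)^{\oplus2}$, hence $f_\sigma=(2-y-y^{-1})^{-1}$. In the expansion of $Z_{k\sigma}$ given by \eqref{gv}, the only term which is singular at a primitive $k$-th root of unity is $\frac1kf_\sigma(y^k)$.
\end{proof}

\section{Pairs and wall-crossing}\label{pairsSec}

Here we construct a sequence of moduli problems for sheaves of rank one with torsion, which ends at the Hilbert scheme.

\subsection{Small sheaves} Fix an integer $t\geq6$ and let $L=H+tF$, so $L^3=6t$. For a divisor $D$ put $x(D)=L^2D/L^3$. When $D$ is effective, the Hodge index theorem and the ampleness of $H+3F$ give
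\begin{equation}\label{hodge}
LD^2\leq x(D)^2L^3,\qquad L^2D\geq t\,HFD.
\end{equation}
We identify numerical classes with Chern characters, and use the additive functions
\begin{equation*}
\psi=L\cdot\ch_2+mL^2\cdot\ch_1,\qquad a=HF\cdot\ch_1.
\end{equation*}
For a torsion sheaf $V$ we have $a(V)\geq0$ and $\psi(V(F))=\psi(V)+a(V)$. A pure two-dimensional sheaf has $a=0$ exactly when it is supported on fibres.

\begin{definition} For an integer $j\geq0$ let $\cF_j$ be the category of sheaves $V$ such that every nonzero subsheaf $V'\subset V$ has dimension two and satisfies
\begin{equation*}
F\cdot\ch_2(V')\leq0,\qquad\psi(V')+2j\,a(V')\leq0.
\end{equation*}
We set $\cF_\infty=\bigcap_j\cF_j$.
\end{definition}

These categories are closed under subsheaves and extensions. We have $\cF_{j+1}\subset\cF_j=\cF_0\otimes\cO(-2jF)$, and $\cF_\infty$ consists of the objects of $\cF_0$ with $a=0$.

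For a sheaf $E$ of rank one write $E/E_\tor=I_Y(-D(E))$ with $\dim Y\leq1$, and put $x(E)=x(D(E))$.

\begin{definition} A class $v=(1,-D,\Gamma,*)$ is \emph{admissible} if $D$ is effective or zero and
\begin{equation*}
F\cdot\Gamma\geq-k,\qquad\psi(v)\geq-\tfrac14kL^3.
\end{equation*}
A sheaf $E$ is \emph{small} if its class is admissible, $E_\tor\in\cF_0$, and $x(E)<m$.
\end{definition}

Subtracting the class of an object of $\cF_0$ preserves admissibility.

\begin{lem}\label{smallLem} Let $E$ have admissible class $v=(1,-D,\Gamma,*)$, with $E_\tor\in\cF_0$.
\begin{enumerate}
\item[(a)] Either $x(E)<m/3$ or $x(E)>5m/3$.
\item[(b)] If $E$ is small then $HFD<2m$, $F\cdot\Gamma\leq k$ and $\psi(E_\tor)\geq-\frac14kL^3$.
\item[(c)] The small sheaves of class $v$ form a bounded family.
\end{enumerate}
\end{lem}
\begin{proof} The divisor $D(E)=D+\ch_1(E_\tor)$ is effective. With $x=x(E)$, \eqref{hodge} gives
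\begin{equation*}
-\tfrac14m^2L^3-\psi(E_\tor)\leq\psi(E/E_\tor)\leq(\tfrac12x^2-mx)L^3.
\end{equation*}
As $\psi(E_\tor)\leq0$ we get $|x-m|\geq m/\sqrt2$, which proves (a). The last claim in (b) follows from the same inequality. Moreover $HFD\leq HFD(E)\leq6x<2m$, and $F\cdot\Gamma\leq\frac12FD(E)^2\leq k$ by \eqref{fibreHodge}.

For (c), there are finitely many possibilities for $\ch_1(E_\tor)$. The number $L\cdot\ch_2(E_\tor)$ is at most $0$, and is bounded below because $L\cdot Y\geq0$. So the Hilbert polynomials of $E_\tor$ and $E/E_\tor$ take finitely many values, apart from their constant terms. Both sheaves are pure, with bounded maximal slope. By the boundedness theorem of Maruyama and Langer \cite[Theorem 4.4]{langer}, those for which the constant term is at least a given number form a bounded family. Thus both constant terms are bounded above. Their sum is fixed, so the same theorem gives (c).
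\end{proof}

The objects of $\cF_0$ with a given class are bounded too, by the same theorem. Applying these statements to direct sums, we see that $v$ has only finitely many decompositions into the class of a small sheaf and classes of nonzero objects of $\cF_0$. Similarly a torsion class has only finitely many decompositions into classes of nonzero objects of $\cF_0$.

\subsection{Wall-crossing} Let $\cA\subset\cB$ be two of the categories $0$, $\cF_\infty$, $\cF_j$.

\begin{definition} We denote by $P(\cA,\cB)$ the set of small sheaves $E$ with $E_\tor\in\cB$ which have no surjection, with small kernel, onto a nonzero object of $\cA$. The elements of $P(\cA)=P(\cA,\cA)$ are called \emph{$\cA$-pairs}. We write $\cW(\cA,\cB)$ for the category of objects of $\cB$ with no nonzero quotient in $\cA$.
\end{definition}

The conditions defining $\cF_j$ are purity and slope bounds, on $X$ and on the generic fibre, so they are open in flat families. By the finiteness just noted, the quotients in the definition are parametrised by finitely many relative Quot schemes. So in each class $P(\cA,\cB)$ and $\cW(\cA,\cB)$ are bounded and constructible.

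An $\cA$-pair $E$ is simple. Indeed, after subtracting a scalar, an endomorphism has image in $E_\tor\in\cA$. Its kernel has $x\leq2x(E)<m$, so the image is zero. We define $N_\cA(v)$ as the Euler characteristic of the moduli space of $\cA$-pairs of class $v$, weighted by the Behrend function. By \cite{behrend},
\begin{equation}\label{idealSheaves}
N_\cA(1,0,-\beta,-l)=\dt(\beta,l)\quad\text{for }\cA=0,
\end{equation}
whenever this class is admissible.

We work in the motivic Hall algebra of $X$, where the first factor of a product is the subobject. Two general results are needed.

The first is Joyce's no-poles theorem. Let $\cW$ be a subcategory closed under extensions and direct summands. Suppose that its objects of each class form a bounded constructible family, and that each class has finitely many decompositions in $\cW$. Then $(\mathbb L-1)\log1_\cW$ is regular. See \cite[Theorem 8.7]{joyce}, and \cite[Theorems 4 and 5]{br} and \cite{bcr} for subcategories of this generality.

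The second is that, on elements which become regular after multiplication by $\mathbb L-1$, the Behrend-weighted Euler characteristic is a Lie algebra homomorphism \cite[Theorem 5.14]{js}, \cite{bridIntro}. Its target has basis $e_v$ and bracket
\begin{equation*}
[e_v,e_w]=(-1)^{\langle v,w\rangle}\langle v,w\rangle e_{v+w},
\end{equation*}
where $\langle-,-\rangle$ is the Euler form. We write $\epsilon(\cA,\cB)$ for the image of $\log1_{\cW(\cA,\cB)}$, and $N_\cA=\sum_vN_\cA(v)e_v$.

\begin{proposition}\label{wallProp} We have $N_\cB=\exp(\ad\epsilon(\cA,\cB))N_\cA$ in every admissible class, and each coefficient on the right is a finite sum.
\end{proposition}
\begin{proof} Let $\cW=\cW(\cA,\cB)$. By the results just quoted it is enough to prove that in admissible classes
\begin{equation}\label{hall}
1_\cW*1_{P(\cA)}=1_{P(\cA,\cB)}=1_{P(\cB)}*1_\cW.
\end{equation}

Let $E\in P(\cA,\cB)$. Starting from $E_\tor$, repeatedly take the kernel of a surjection onto a nonzero object of $\cA$. This stops because $L^2\cdot\ch_1$ drops at each step. The result is the unique subsheaf $W\subset E_\tor$ with $W\in\cW$ and $E_\tor/W\in\cA$, and $E/W$ is an $\cA$-pair. Conversely an extension of an $\cA$-pair by $W\in\cW$ lies in $P(\cA,\cB)$, because every map to an object of $\cA$ kills $W$. This proves the first equality.

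For the second, let $E$ be small with $E_\tor\in\cB$, and consider the small subsheaves $E'\subset E$ with $E/E'\in\cB$. We claim that they are closed under intersection. Given two of them, $E/(E'\cap E'')$ embeds in $E/E'\oplus E/E''$ and so lies in $\cB$. Also $x(-\ch_1(E'\cap E''))\leq x(E')+x(E'')$, and the torsion of $E'\cap E''$ is contained in $E_\tor$. So by Lemma \ref{smallLem} (a)
\begin{equation*}
x(E'\cap E'')\leq x(E')+x(E'')+x(E)<m,
\end{equation*}
as claimed. Since $x(-\ch_1E')$ is bounded and increases strictly along descending chains, there is a unique minimal $E'$. It is the only member of the family which is a $\cB$-pair.

Every surjection from $E$ to an object of $\cA$ with small kernel factors through $E/E'$. Conversely every subsheaf of $E$ containing $E'$, with quotient in $\cA$, is small. Hence $E\in P(\cA,\cB)$ if and only if $E/E'\in\cW$. Finally an extension of an object of $\cW$ by a $\cB$-pair, if its class is admissible, is small with torsion in $\cB$. This proves the second equality.
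\end{proof}

\begin{lem}\label{verticalLem} We have $\epsilon(0,\cF_\infty)=0$.
\end{lem}
\begin{proof} Fix a class. Its coefficient is a weighted Euler characteristic, so it can be computed fibrewise along any constructible map to a variety. First use the map which sends a sheaf to its support cycle $\sum_br_bX_b$, a sum of fibres. Fix such a cycle and a point $b$ with $r_b>0$, and write $X_b=C\times C'$ with $C$ smooth.

Each $\ell\in\Pic^0(C)$ extends to a line bundle on an analytic neighbourhood of $X_b$. Tensor by this bundle near $X_b$, and do nothing near the other fibres. This is an automorphism of the stack of sheaves with the given support cycle. It respects exact sequences, classes and $\cF_\infty$, so it preserves the restriction of $\log1_{\cF_\infty}$. It extends to an analytic neighbourhood in the stack of all sheaves, so it also preserves the Behrend function, which is an analytic invariant \cite[section 4.1]{js}.

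Now take the class in $G_0(X_b)$ of the part of the sheaf lying over $b$. Restrict it to $C\times\{p\}$, for a smooth point $p\in C'$, and take the determinant. This is a constructible map to $\Pic(C)$, which turns the above automorphism into translation by $\ell^{\otimes r_b}$. The fibrewise integral is therefore constant on each component of $\Pic(C)$. These components have Euler characteristic zero.
\end{proof}

We abbreviate $N_{\cF_j}$ to $N_j$.

\begin{corollary}\label{limitCor} If $v=(1,0,-\beta,-l)$ is admissible then $N_j(v)=\dt(\beta,l)$ for all sufficiently large $j$.
\end{corollary}
\begin{proof} Let $V\in\cF_j$ be either the torsion of a small sheaf $E$, or a quotient of $E$ with small kernel $E'$. Lemma \ref{smallLem} (b), applied to $E$ or to $E'\oplus V$, gives $-\frac14kL^3\leq\psi(V)\leq-2j\,a(V)$. For large $j$ this forces $V\in\cF_\infty$, so $P(\cF_j)=P(\cF_\infty)$. Now apply Proposition \ref{wallProp}, Lemma \ref{verticalLem} and \eqref{idealSheaves}.
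\end{proof}

\section{Estimates on Chern characters}\label{estimatesSec}

For bounded $j$ the pairs satisfy a much better Castelnuovo bound than ideal sheaves do.

\begin{proposition}\label{estimateProp} There is a constant $c_1$, depending only on $X$, with the following property. If $t\geq4j$ and there is an $\cF_j$-pair $E$ of class $(1,0,-\beta,-l)$, then $l\geq-c_1m^3t$.
\end{proposition}

\noindent What matters is that the bound is linear in $t$. Let $M=2mL$. We bound $\chi(E(M))$ by two lemmas, the first of which adapts Reider's method \cite{reider}. Recall that $x(\ch_1E_\tor)=x(E)<m/3$ and $L\cdot\beta\leq\frac14m^2L^3$.

\begin{lem}\label{hTwoLem} We have $H^2(E(M))=0$.
\end{lem}
\begin{proof} Otherwise Serre duality gives a nonsplit extension
\begin{equation*}
0\to\cO(-M)\to G\to E\to0.
\end{equation*}
The torsion of $G$ embeds in $E_\tor$. So $x_1=x(\ch_1G_\tor)<m/3$ and $L\cdot\ch_2(G_\tor)\leq-mx_1L^3$. For the rank two sheaf $\bar G=G/G_\tor$ this gives
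\begin{equation*}
4L\cdot\ch_2(\bar G)\geq(7m^2+4mx_1)L^3>(2m+x_1)^2L^3\geq L\cdot\ch_1(\bar G)^2.
\end{equation*}
By the Bogomolov inequality $\bar G$ is unstable. It therefore has a torsion free quotient $G'$ of rank one with $x(\ch_1G')<-m$.

The map $\cO(-M)\to G'$ is nonzero, since otherwise $G'=E/E_\tor$, contradicting $x(E)<m/3$. Its cokernel $V$ is a quotient of $E$, and $V\neq0$ because the extension does not split. The double dual of $G'$ is $\cO(D-M)$ for an effective divisor $D$ with $x(D)<m$. Hence $V\subset\cO_D(D-M)$.

A nonzero subsheaf $V'\subset V$ has support cycle $D'\leq D$. It is contained in $\cO_{D'}(D'-M)$, with cokernel of dimension at most one. So $\frac12D'^2-MD'-\ch_2(V')$ is effective. By \eqref{hodge} and \eqref{fibreHodge} we get $a(V')\leq L^2D'/t<6m$ and
\begin{equation*}
\psi(V')\leq-\tfrac m2L^2D'\leq-2j\,a(V'),\qquad F\cdot\ch_2(V')\leq\tfrac14a(V')^2-2m\,a(V')\leq0.
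\end{equation*}
Thus $V\in\cF_j$. The kernel of $E\to V$ has $x\leq x(E)+x(D)<4m/3$, so it is small by Lemma \ref{smallLem} (a). This contradicts the definition of a pair.
\end{proof}

Fix $r$ such that $r(H+6F)$ is very ample. Then $rL$ is very ample for every $t\geq6$.

\begin{lem}\label{hZeroLem} We have $h^0(E_\tor(M))\leq4r^2m^3L^3$.
\end{lem}
\begin{proof} First, $H^0(E_\tor(-iL))=0$ for $i\geq0$. A nonzero section would give a subsheaf $\cO_{D}(iL)\subset E_\tor$ with $0<x(D)<m/3$. This has $\psi\geq(m-\frac12x(D))L^2D>0$, which is impossible.

Let $V\subset E_\tor$ be the subsheaf such that $V(M)$ is generated by $H^0(E_\tor(M))$. We may assume $V\neq0$. Take a general surface $S\in|rL|$. Then $V_S=V(M)|_S$ is pure of dimension one and globally generated. The restriction sequences for $V(M-iS)$, $0\leq i<2m$, give
\begin{equation*}
h^0(E_\tor(M))=h^0(V(M))\leq\sum_{i=0}^{2m-1}h^0(V_S(-iS))\leq2m\,h^0(V_S((m+1)S)).
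\end{equation*}

Let $C\subset S$ be the Fitting support of $V_S$. We claim that $H^1(\cO_C((m+1)S))=0$. If not, duality gives a nonzero section of $\omega_C(-(m+1)S)$. This yields an injection $\cO_{C'}\to\omega_{C'}(-(m+1)S)$ with finite cokernel, for some divisor $0<C'\leq C$. Comparing Euler characteristics and using the Hodge index theorem on $S$,
\begin{equation*}
(m+1)S\cdot C'\leq C'^2+S\cdot C'\leq\Big(\frac{S\cdot C}{S^3}+1\Big)S\cdot C'.
\end{equation*}
But $S\cdot C/S^3=x(\ch_1V)/r<m$, which proves the claim.

As $V_S$ is a quotient of a sum of copies of $\cO_C$, the sheaf $V_S((m+1)S)$ has no $H^1$. By Riemann-Roch its space of sections has dimension
\begin{equation*}
S\cdot\ch_2(V)+S\big(M+(m+\tfrac12)S\big)\cdot\ch_1(V)\leq4r^2m\,L^2\cdot\ch_1(V)\leq2r^2m^2L^3,
\end{equation*}
where we used $L\cdot\ch_2(V)\leq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimateProp}] The sheaf $E/E_\tor$ embeds in $\cO_X$, and $h^0(\cO(M))=\chi(\cO(M))$ by Kodaira vanishing. So by Lemma \ref{hTwoLem}
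\begin{equation*}
\chi(\cO(M))-M\cdot\beta-l=\chi(E(M))\leq\chi(\cO(M))+h^0(E_\tor(M)).
\end{equation*}
Lemma \ref{hZeroLem} now gives $l\geq-(4r^2+\frac12)m^3L^3$, and $L^3=6t$.
\end{proof}

\section{Difference equation and support}\label{differenceSec}

In this section we transfer Proposition \ref{estimateProp} to the Donaldson-Thomas invariants. We write $C_k$ for constants which depend only on $k$, and in particular not on $t$. Let $\cT\subset H^4(X)\oplus H^6(X)$ be the finite set
\begin{equation*}
\cT=\{(\xi_1\phi_1+\xi_2\phi_2,\chi):\ \xi_i,\chi\in\Z,\ \xi_i\geq0,\ \xi_1+\xi_2\leq2m,\ -2k\leq\chi\leq0\}.
\end{equation*}

\begin{proposition}\label{supportProp} There is a constant $c_0\geq1$, depending only on $X$, with the following property. For each $k=m^2$ there is an integer $\nu$ such that, setting
\begin{equation*}
p_k(q_1,q_2,y)=\prod_{\cT\setminus\{0\}}\big(1-q_1^{2\xi_1}q_2^{2\xi_2}y^{2\chi}\big)^\nu,
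\end{equation*}
the coefficient of $y^l$ in the class $\beta$ part of $p_kZ_k$ vanishes for $l<-c_0m\,H\cdot\beta-C_k$.
\end{proposition}

Define the \emph{type} of an admissible class $v=(1,-D,\Gamma,*)$ by
\begin{equation*}
\omega(v)=(FD,-k-F\cdot\Gamma).
\end{equation*}
By Lemma \ref{smallLem} (b), $N_j(v)=0$ unless $\omega(v)\in\cT$. For a torsion class $w$ we have $\omega(v-w)=\omega(v)+Fw$, and tensoring by $\cO(-2jF)$ sends $w$ to $w-2jFw$.

The category $\cW(\cF_{j+1},\cF_j)$ is the twist of $\cW(\cF_1,\cF_0)$ by $\cO(-2jF)$. Its nonzero objects have $a\geq1$, since those objects of $\cF_0$ with $a=0$ lie in $\cF_\infty$. Expanding the exponential in Proposition \ref{wallProp} therefore gives
\begin{equation}\label{recursion}
N_j(v)-N_{j+1}(v)=\sum_w(-1)^{\langle w,v\rangle}P_w(j,v)\,N_{j+1}(v-w+2jFw).
\end{equation}
Here $w$ runs over the classes of nonzero objects of $\cW(\cF_1,\cF_0)$, and $P_w$ is a polynomial in $(j,v)$ of degree at most $2a(w)$. Indeed each term involves at most $a(w)$ brackets, and each bracket contributes an Euler pairing which is at most quadratic in $(j,v)$. The signs do not depend on $j$ because we twist by even multiples of $F$. Only terms with $a(w)\leq2m$ are nonzero.

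For a class $\delta=(\xi_1\phi_1+\xi_2\phi_2,\chi)$ with integer coefficients define the operator
\begin{equation*}
(\nabla_\delta f)(j,v)=f(j+1,v-2\delta)-f(j,v).
\end{equation*}
These operators commute. The shift $v\mapsto v-2\delta$ preserves $\ch_1(v)$, the type and the signs in \eqref{recursion}. It changes $\psi(v)$ by $-2(\xi_1+\xi_2)$, which does not depend on $t$. For $\omega\in\cT$ put
\begin{equation*}
\mathcal D_\omega=\prod_{\omega'\in\cT}\nabla_{\omega'-\omega}.
\end{equation*}

\begin{lem}\label{differenceLem} There is an integer $\nu$, depending only on $k$, such that $(\mathcal D_\omega^\nu N)(j,v)=0$ for all $j\geq0$ and all admissible $v$ of type $\omega\in\cT$ with $\psi(v)\geq C_k-\frac14kL^3$.
\end{lem}
\begin{proof} We use descending induction on $\xi_1+\xi_2$, increasing $\nu$ and $C_k$ at each of the at most $2m+1$ steps. Taking $C_k$ large ensures that all classes which occur are admissible.

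Fix $w$ and let $g(j,v)=N_{j+1}(v-w+2jFw)$. If $\omega+Fw\notin\cT$ then $g$ vanishes on classes of type $\omega$. Otherwise, direct substitution gives
\begin{equation*}
(\nabla_{\delta+Fw}\,g)(j,v)=(\nabla_\delta N)(j+1,v-w+2jFw),
\end{equation*}
so $\mathcal D_\omega$ acts on $g$ as $\mathcal D_{\omega+Fw}$ acts on $N$. We have $a(w)\geq1$ and $\psi(v-w+2jFw)\geq\psi(v)$. So by induction $\mathcal D_\omega^{\nu'}g=0$, with $\nu'$ independent of $w$ and $t$. When $\xi_1+\xi_2=2m$ this case does not occur, which starts the induction.

The commutator of a constant coefficient difference operator with a linear function is the derivative of its symbol. By the Leibniz rule, if $\mathcal D^{\nu'}$ kills $g$ and $P$ is a polynomial, then $\mathcal D^{\nu'+\deg P}$ kills $Pg$. So $\mathcal D_\omega^{\nu'+4m}$ kills each term on the right of \eqref{recursion}. Only finitely many terms are nonzero at each point. The left side is $-\nabla_0N$, and $\nabla_0$ is a factor of $\mathcal D_\omega$. Hence we may take $\nu=\nu'+4m+1$.
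\end{proof}

\begin{proof}[Proof of Proposition \ref{supportProp}] Let $v=(1,0,-\beta,-l)$ with $F\cdot\beta=k$. This has type $0$, and $\psi(v)=-H\cdot\beta-kt$, while $\frac14kL^3=\frac32kt$. Choose
\begin{equation*}
t=\big\lceil\tfrac2k\big(\max(H\cdot\beta,0)+C_k\big)\big\rceil
\end{equation*}
with $C_k$ so large that Lemma \ref{differenceLem} applies to $v$ and $t\geq4\nu|\cT|+6$. Put
\begin{equation*}
K(j)=\Big(\prod_{\omega\in\cT\setminus\{0\}}\nabla_\omega^\nu\,N\Big)(j,v).
\end{equation*}
The lemma says that the $\nu$-th difference of $K$ vanishes, so $K$ is a polynomial in $j$. By Corollary \ref{limitCor} it is constant for large $j$, and so it is constant. Up to sign its value is a coefficient of $p_kZ_k$, namely the one indexed by $(\beta,l)$ shifted by the fixed class $2\nu\sum_{\omega\in\cT}\omega$.

On the other hand $K(0)$ is a combination of invariants $N_j(1,0,-\beta',-l')$ with $j\leq\nu|\cT|$ and $|l'-l|\leq C_k$. By Proposition \ref{estimateProp} these all vanish if $l<-c_1m^3t-C_k$. Effective classes have $H\cdot\beta\geq-k$, so the claim follows with $c_0=\max(2c_1,1)$.
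\end{proof}

\section{Analytic continuation and growth}\label{growthSec}

We can now prove Theorem \ref{mainThm}. Let
\begin{equation*}
\Pi(q,y)=b_k(y)\,p_k(q,q,y)\,p_k(q,q,y^{-1}),\qquad\Psi=\Pi\varphi=\sum_n\Psi_n(y)q^n.
\end{equation*}
The exponents $n$ are bounded below and lie in $\frac1{2k}\Z$. The components of $\Psi_n$ are Laurent polynomials invariant under $y\mapsto y^{-1}$. So Proposition \ref{supportProp} bounds their exponents on both sides: $\Psi_n$ involves only powers $y^l$ with
\begin{equation}\label{degreeBound}
|l|\leq c_0mn+C_k.
\end{equation}
Put $s=\tau_+-\tau_-=2mz$. For $T\geq1$ and $c\geq1$ consider the region
\begin{equation*}
\cU(T,c)=\{(\tau_+,\tau_-):\ \Im\tau_->T+c|s|\}\subset\HH\times\HH.
\end{equation*}

\begin{proposition}\label{continuationProp} For each $c\geq1$ there is a constant $A(c)$, independent of $m$ and $T$, with the following property. If $\sum_n\Psi_n(y)q^n$ converges locally uniformly on $\cU(T,c)$, then $m\leq A(c)\exp(\pi T/3)$.
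\end{proposition}
\begin{proof} Write $\cU=\cU(T,c)$. The function $\varphi=\Psi/\Pi$ is meromorphic on $\cU$. Its expansion along $s=0$ is the formal one of Lemma \ref{modularLem}, since the $q$-expansions agree.

\emph{Step 1: a modular denominator.} Up to a monomial, $\Pi$ is a product of factors $1-q^ay^\chi$ with integers $a\geq0$ and $\chi$. Such a factor has simple zeros along the straight lines
\begin{equation}\label{lines}
(\chi+am)\tau_+=(\chi-am)\tau_-+2mb,\qquad b\in\Z.
\end{equation}
These meet $\HH\times\HH$ only if $\chi^2>a^2m^2$. In that case each is the graph of an integer matrix with positive determinant at most $\chi^2$. It is therefore contained in the zero set of a classical modular polynomial of level at most $\chi^2$, evaluated at the $j$-invariants of $\tau_+$ and $\tau_-$.

A suitable finite product $\Lambda$ of these functions is holomorphic on $\HH\times\HH$, invariant under $\SL_2(\Z)$, and divisible by $\Pi$. So $G=\Lambda\varphi$ is holomorphic on $\cU$ and satisfies \eqref{modular} formally.

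\emph{Step 2: the maximum principle.} We use the classical coordinate
\begin{equation*}
\zeta=\frac{s}{1-g(\tau_-)s},\qquad g=\frac{\pi i}6E_2.
\end{equation*}
Under $\gamma$ we have $1/s\mapsto(c_\gamma\tau_-+d_\gamma)^2/s+c_\gamma(c_\gamma\tau_-+d_\gamma)$, where $(c_\gamma,d_\gamma)$ is the bottom row of $\gamma$. The function $g$ obeys the same law, so $\zeta$ has weight $-2$ in $\tau_-$. It follows that $(\zeta/s)^{10}G$ has weight $-20$. Expand
\begin{equation}\label{taylor}
\eta(\tau_-)^{40}(\zeta/s)^{10}G=\sum_{i\geq0}G_i(\tau_-)\big(\eta(\tau_-)^4\zeta\big)^i.
\end{equation}
The coefficients are holomorphic on all of $\HH$ by Lemma \ref{modularLem}. There are no negative powers, because their coefficients vanish for $\Im\tau_->T$. The norms $\|G_i\|$ are subharmonic and invariant under $\SL_2(\Z)$.

On the horocycle $\Im\tau_-=T+2$ we have $|g|\leq1$ and $|\eta|^4\geq\frac12\exp(-\pi(T+2)/3)$. There the disc $|\zeta|\leq1/(2c)$ satisfies $|s|\leq1/c$, so it lies in $\cU$. The Cauchy estimates give $\|G_i\|\leq\mathrm{const}\cdot R^{-i}$ on the horocycle, where
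\begin{equation*}
R=\frac1{4c}\exp(-\pi(T+2)/3).
\end{equation*}
By the maximum principle on the modular curve, the same bound holds on the set $\mathcal K$ of points $\tau$ with $\Im\gamma\tau<T+2$ for all $\gamma$. Hence \eqref{taylor} converges on the invariant open set
\begin{equation*}
\cN=\{(\tau_+,\tau_-)\in\HH\times\HH:\ \tau_-\in\mathcal K,\ |\eta(\tau_-)^4\zeta|<R\}.
\end{equation*}
Dividing by $\Lambda$ and the other factors in \eqref{taylor}, we obtain a meromorphic function $\widetilde\varphi$ on $\cN$ which satisfies \eqref{modular}. It agrees with $\varphi$ on each component of $\cN\cap\cU$ that meets the diagonal.

\emph{Step 3: moving the pole.} Let $\gamma_0\tau=-1/\tau$, and consider the discs
\begin{equation*}
\Delta_h=\{\tau_-=ih,\ |s|\leq2/m\},\qquad(T+1)^{-1}\leq h\leq T+1.
\end{equation*}
In this range $ih\in\mathcal K$, $|\eta(ih)|\leq1$ and $|g(ih)|\leq3(T+1)^2$. Suppose that $m>A(c)\exp(\pi T/3)$ with $A(c)$ large. Then all the $\Delta_h$ lie in $\cN$. Moreover $\Delta_{T+1}$ and $\gamma_0\Delta_{1/(T+1)}$ lie in $\cU$, since on both we have $\tau_-=i(T+1)$ and $|s|\leq4(T+1)^2/m<1/c$. So $\widetilde\varphi=\varphi$ near these two discs.

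Let $\Sigma$ be the line $s=2/m$, that is $z=1/k$. We claim that $\varphi^0$ has a pole along $\Sigma\cap\cU$. The order of $\Pi$ along $\Sigma$ equals the order of $\Pi(0,y)$ at $y=e(1/k)$. If $\varphi^0$ had no pole then $\Psi^0$, and so its lowest coefficient in $q$, would vanish at least to this order. That contradicts Lemma \ref{poleLem}.

The points $(ih+2/m,ih)$ form a path in $\Sigma\cap\cN$, and the order of a meromorphic function along a connected smooth curve is constant. So $\widetilde\varphi$ still has a pole along $\Sigma$ at $h=1/(T+1)$. By \eqref{modular}, $\varphi$ then has a pole along an open piece of the conic
\begin{equation}\label{conic}
\gamma_0\Sigma=\{\tau_+-\tau_-=\tfrac2m\tau_+\tau_-\}
\end{equation}
inside $\cU$. This is impossible, because all poles of $\varphi=\Psi/\Pi$ lie on the lines \eqref{lines}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}] Suppose that $T\geq1$ and that the coefficients of $\Psi_n$ are $O(\exp(2\pi Tn))$. By \eqref{degreeBound} the series $\Psi$ then converges locally uniformly on $\cU(T,c_0+1)$. Proposition \ref{continuationProp} gives
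\begin{equation*}
2\pi T\geq6\log m-C=3\log k-C
\end{equation*}
with $C$ independent of $k$. It remains to check that this bound on $\Psi_n$ holds whenever the left side of \eqref{mainDT} or of \eqref{mainBPS} is less than $2\pi T$.

Take $c=c_0+1$ in \eqref{mainDT}. Each nonzero coefficient of $\Psi_n$ is a combination, with bounded weights, of $O(n)$ invariants $\dt(\beta,l)$. These have $|\deg\beta-n|\leq C_k$, and by \eqref{degreeBound} also $|l|\leq c_0mn+C_k$. For large $n$ they lie in the range of \eqref{mainDT}, as required.

For \eqref{mainBPS}, recall that a curve $Y$ of degree $d$ has $\chi(\cO_Y)\geq-O(d^2)$. Taking the logarithm in \eqref{gv}, we see that only $O((\deg\beta)^2)$ of the numbers $\Omega(\beta,l)$ are nonzero. Now expand the exponential in \eqref{gv}. A class with $F\cdot\beta=k$ receives polynomially many terms, each a product of a coefficient of $Z_0$ and at most $k$ factors $f_{\beta'}(y^r)$ with $1\leq F\cdot\beta'\leq k$. The coefficients of $Z_0$ grow subexponentially, and $b_k$ clears the denominators. So the coefficients of $b_kZ_\beta$ are $O(\exp(2\pi T'\deg\beta))$ for some $T'<T$, which gives the bound on $\Psi_n$.

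The last statements follow by letting $k\to\infty$, since $J\cdot\beta$ is at most a constant multiple of $\deg\beta$ for effective $\beta$.
\end{proof}

\begin{remark}\label{dvvRmk} The conic \eqref{conic} has equation $\tau^2-kz^2=kz$. For $k=1$ it comes from the divisor of the Igusa cusp form which Dijkgraaf, Verlinde and Verlinde \cite{dvv} used to compute the entropy of black holes with $\mathcal N=4$ supersymmetry. If one could follow the pole along the conic to $z=-\frac12$, $\tau=\frac i2\sqrt k$, one would obtain the rate $\pi\sqrt k$. We have not proved this. Our logarithm comes from the exponentially small radius $R$ in Step 2.
\end{remark}

\section{Application to the topological string}\label{stringSec}

Apart from constant maps, the partition function of the topological string on $X$, at coupling $u$ and K\"ahler class $J$, is the formal sum
\begin{equation}\label{zTop}
\sum_\beta Z_\beta(e^{iu})\exp(-J\cdot\beta).
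\end{equation}
Each term already includes all genera, and is finite when $u/\pi$ is irrational. One might hope that the sum converges at large volume and small real coupling. It does not, in any order of summation.

\begin{corollary}\label{stringCor} Fix a K\"ahler class $J$ and $\varepsilon>0$. The terms of \eqref{zTop} are unbounded for a set of couplings $u\in(0,\varepsilon)$ of positive measure.
\end{corollary}
\begin{proof} Suppose not, and assume $\varepsilon<\pi$. Choose $T\geq1$ such that $J\cdot\beta\leq2\pi(T-1)\deg\beta$ for effective $\beta$, and fix $k=m^2$. For almost every $u\in[-\varepsilon,\varepsilon]$ we then have
\begin{equation*}
\|\Psi_n(e^{iu})\|\leq C(u)\exp(2\pi(T-\tfrac12)n).
\end{equation*}
The function $C(u)$ is bounded outside a set of arbitrarily small measure.

By \eqref{degreeBound} the components of $\Psi_n$ are polynomials in $\sin(u/2)$ of degree at most $2c_0mn+C_k$. The Remez inequality \cite[section 5.1]{be} therefore gives the uniform bound $O(\exp(2\pi Tn))$ on $[-\varepsilon,\varepsilon]$. Bernstein's bound for the growth of a polynomial off an interval extends this to complex $u$:
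\begin{equation*}
\|\Psi_n(e^{iu})\|\leq\mathrm{const}\cdot\exp\big(2\pi Tn+c_\varepsilon(mn+C_k)|u|\big),
\end{equation*}
where $c_\varepsilon$ depends only on $\varepsilon$. Since $m|u|=\pi|s|$, the series $\Psi$ converges on $\cU(T,c)$ for some $c$ independent of $m$. This contradicts Proposition \ref{continuationProp} when $m$ is large.
\end{proof}

\end{document}
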